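\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\last}{\mathit{last}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}

\title{Fast Matrix Inversion in Constant Workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonsingular $n\times n$ matrix over any field can be overwritten by its inverse in $O(n^{\omega+\epsilon})$ time with a workspace of $O(1)$ field elements and $O(\log n)$ bits. Over finite fields of polynomial size, $O(\log n)$ bits also suffice to overwrite a vector $x$ by $Ax$ in polynomial time when the matrix $A$ is read-only. Earlier solutions with $O(\log n)$ bits needed an additional catalytic tape of polynomial size.
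\end{abstract}

\section{Introduction}

\subsection{In-Place Computation}

An algorithm works \emph{in place} if it transforms its input into its output within the memory that holds the input, helped only by a few variables. Heapsort and the fast Fourier transform are familiar examples. Other natural tasks, such as rearranging an array according to a given permutation~\cite{FicMP95}, become surprisingly delicate under this restriction. The reason is easiest to see when the function computed is a bijection. Then no information may ever be discarded, and an input that does not compress leaves no room for bookkeeping.

Cook, Ghentiyala, Mertz, Pyne and Sheffield~\cite{CooGMPS25} recently made the notion into a complexity class. A function belongs to $\mathsf{inplaceFL}$ if its argument can be overwritten by its value with $O(\log n)$ additional bits. The class $\mathsf{inplaceFCL}$ is defined in the same way, except that the algorithm also has a \emph{catalytic tape}~\cite{BuhCKLS14}. This is a memory of polynomial size whose initial contents are arbitrary and must be restored at the end. Being easy to compute in the ordinary sense is no guarantee of membership: under cryptographic assumptions, some functions of constant locality lie outside both classes~\cite{CooGMPS25}.

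\subsection{The Matrix-Inversion Problem}
\label{sec:problem}

We are given a nonsingular $n\times n$ matrix $A$ over a field $F$, one entry per memory cell, and want the same cells to hold $A^{-1}$. We say that an algorithm uses \emph{constant workspace} if, apart from these cells, it stores only $O(1)$ elements of $F$ and $O(\log n)$ bits. Gauss--Jordan elimination comes close to this, but it must remember up to $n$ row interchanges until the very end. We cannot hope to make room for them once and for all by compressing $A$. Over $\mathrm{GF}(2)$, for instance, more than a quarter of all matrices are nonsingular.

To isolate the difficulties, suppose that
$A=\left(\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right)$
consists of four square blocks of the same order and that $P$ is nonsingular. Then the following program inverts~$A$.

\begin{tabbing}
\quad\=\quad\=\kill
\>$Q:=P^{-1}Q$;\quad $S:=S-RQ$;\quad $R:=RP^{-1}$;\\
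\>\textbf{repeat twice}\\
\>\>$S:=SP$;\quad $P:=PS^{-1}$;\quad $S:=PS$;\\
\>$R:=-SR$;\quad $P:=P-QR$;\quad $Q:=-QS$;
\end{tabbing}

Indeed, the first line produces $Y=P^{-1}Q$, $Z=RP^{-1}$ and the nonsingular Schur complement $\Sigma=S-RP^{-1}Q$. One pass through the loop maps a pair $(P,S)$ to $(S^{-1},P)$, so two passes invert both diagonal blocks. The last line completes the usual formula
\[
A^{-1}=\begin{pmatrix}P^{-1}+Y\Sigma^{-1}Z&-Y\Sigma^{-1}\\-\Sigma^{-1}Z&\Sigma^{-1}\end{pmatrix}.
\]

Two obstacles remain. First, we must be able to overwrite a block by its product with another block, or with the inverse of another block, and this already calls for pivoting. Second, $P$ may be singular. A permutation of the rows cures that, but its description can take $\Theta(n)$ bits and has to survive the entire program.

\subsection{Earlier Work and New Results}

Inversion is no harder than multiplication as far as time is concerned~\cite{Str69,BunH74}. It takes $O(n^{\omega+\epsilon})$ operations for every $\epsilon>0$, where $\omega$ is the exponent of matrix multiplication over~$F$. Jeannerod, Pernet and Storjohann~\cite{JeaPS13} organize fast elimination so that the factors or the inverse overwrite the input, and Dumas and Grenet~\cite{DumG24} showed how to carry out a fast update $C:=C+AB$ without temporary matrices. Together these results remove the need for additional field elements, but the pivot permutation is still kept in a separate array. Lee, Jeong and Kim~\cite{LeeJK26} avoid accumulating the pivot indices in a reversible circuit for Gaussian elimination over finite fields. Their circuit uses a cubic number of operations and linear temporary space, and it produces an echelon form rather than the inverse. Every linear map is also computed by a program of $2n-1$ in-place assignments (see~\cite{BurGT13}), but that program must itself be found and stored.

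The closest earlier results are those of Cook et al.~\cite[Theorem~1.7 and its corollaries]{CooGMPS25}. For finite fields of polynomial size they place three problems in $\mathsf{inplaceFCL}$: overwriting a vector $x$ by $Ax$ and a matrix $B$ by $AB$, in both cases for a read-only $A$, and overwriting $A$ by $A^{-1}$. They leave open whether these problems belong to $\mathsf{inplaceFL}$.

We show that all three do. For inversion we obtain considerably more: over every field, $A$ can be overwritten by $A^{-1}$ in $O(n^{\omega+\epsilon})$ time with constant workspace (Theorem~\ref{thm:inverse}). To our knowledge, no algorithm with constant workspace was known before, whatever its running time. The same bounds hold for determinants and for the assignments $B:=AB$ and $B:=A^{-1}B$, provided that $A$ may be changed temporarily (Theorem~\ref{thm:product}). If $A$ is read-only and $F$ is a finite field of polynomial size, we compute $x:=Ax$ in polynomial time with $O(\log n)$ bits (Theorem~\ref{thm:readonly}). The degree of this last polynomial is large. All of our algorithms are deterministic and assume exact arithmetic; we make no claims about numerical stability.

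The main new ingredients are:
\begin{itemize}
\item A way to run elimination at the speed of matrix multiplication while the pivots are recorded only by zeros in the matrix.
\item A proof that one row and one column of $A$ can always be compressed by enough to describe a permutation that makes the leading block nonsingular.
\item An algorithm that finds the rank of an $n\times n$ matrix over a small field with only $n$ cells of catalytic memory.
\end{itemize}
Several tools come from elsewhere. Fast accumulation is due to Dumas and Grenet~\cite{DumG24}. Recording a pivot by leaving its column unpermuted appears in~\cite{LeeJK26}, and inverting a matrix with the help of a nonsingular partner appears in~\cite{CooGMPS25}. Our rank algorithm is a compress-or-random argument in the sense of~\cite{Pyn24,CooLMP25}. It links compressible blocks of an array by pointers stored inside those blocks, a technique from space-efficient data structures~\cite{KatG17,Hag18}. It also uses the register programs of Ben-Or and Cleve~\cite{BenC92}, Chistov's determinant formula~\cite{Chi85} and a small-bias space of Alon et al.~\cite{AloGHP92}.

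\section{Preliminaries}

We compute on a random-access machine with unit-cost field operations, including a test for zero, and unit-cost arithmetic on integers of $O(\log n)$ bits. A \emph{block} is a contiguous rectangular part of a stored matrix. We write $A[I,J]$ for the submatrix with rows in $I$ and columns in $J$, $A[I]$ for the submatrix with rows in $I$ and all columns, and $e_j$ for the $j$th unit vector. Transposing a block or reversing the order of its rows and columns merely reinterprets indices and costs nothing. All algorithms in Sections 2--4 use constant workspace, and any operand that is not explicitly overwritten is restored. We assume that $n$ exceeds a suitable constant.

Fix a bilinear algorithm that multiplies $\kappa\times\kappa$ matrices over $F$ with $\mu$ multiplications, where $\kappa^2<\mu\le\kappa^3$, and let $\tau=\log_\kappa\mu$. Thus $2<\tau\le3$. The values $3$ and $\log_2 7$ are available over every field, and $\tau$ can be chosen below $\omega+\epsilon$ for every fixed $\epsilon>0$. We include a proof of the next lemma in order to bound its recursion stack by $O(\log n)$ bits.

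\begin{lemma}[after {\cite[Theorem~3]{DumG24}}]
\label{lem:acc}
If $A$, $B$ and $C$ are disjoint blocks of sizes $a\times b$, $b\times c$ and $a\times c$, then $C:=C\pm AB$ can be executed in $O(a^{\tau-2}bc+ab^{\tau-2}c+abc^{\tau-2})$ time.
\end{lemma}

\begin{proof}
First let $a=b=c$ be a power of $\kappa$, and cut each matrix into $\kappa^2$ subblocks. Each of the $\mu$ products has the form $(\sum_i\alpha_iA_i)(\sum_j\beta_jB_j)$ and must be added to each $C_k$ with some coefficient~$\gamma_k$. Number the subblocks so that $\alpha_1\beta_1\gamma_1\ne0$. Replace $A_1$ by $\pm\gamma_1\sum_i\alpha_iA_i$ and $B_1$ by $\sum_j\beta_jB_j$, and subtract $(\gamma_k/\gamma_1)C_1$ from $C_k$ for all $k\ne1$. Add $A_1B_1$ to $C_1$ recursively, and then apply the inverses of the three preparatory steps. This takes $O(a^\tau)$ time overall. A level of the recursion need remember only the number of its current product, since the positions of the blocks can be updated on entry and exit.

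In general, cut each dimension into powers of $\kappa$ according to its expansion to base~$\kappa$. Three pieces $a',b',c'$ with minimum $s$ are handled through products of order $s$ in $O(a'b'c's^{\tau-3})$ time. Summing geometric series gives the bound.
\end{proof}

We avoid further recursion by means of the following schedule. For $t\ge1$, let $\low(t)$ be the largest power of~2 that divides $t$, and let
\[
I_t=\{t-\low(t)+1,\ldots,t\},\qquad J_t=\{t+1,\ldots,t+\low(t)\}.
\]
We have $j\in J_t$ exactly if $t$ arises from $j-1$ by clearing zero or more of its lowest bits. Therefore the intervals $I_t$ with $j\in J_t$, taken in the order of increasing $t$, partition $\{1,\ldots,j-1\}$ from left to right. We tacitly cut off $J_t$ at the edge of a matrix. Since $\tau>2$, we have $\sum_{t\le b}\low(t)^{\tau-1}=O(b^{\tau-1})$.

\begin{lemma}
\label{lem:tri}
Let $T$ be a triangular matrix of order $b$ whose strict triangle is stored and whose diagonal entries are $0$ or $1$ and can be determined in $O(b)$ time each. Let $B$ be a separate block with $b$ rows and at most $b$ columns. Then $B:=TB$ and, if $T$ is nonsingular, $B:=T^{-1}B$ can be executed in $O(b^\tau)$ time.
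\end{lemma}

\begin{proof}
Assume that $T$ is upper triangular. For $t=1,\ldots,b$, multiply row $t$ of $B$ by $T[t,t]$ and then add $T[I_t,J_t]B[J_t]$ to $B[I_t]$. The rows in $J_t$ are still unchanged at this point, every row is scaled before anything is added to it, and every entry above the diagonal is used exactly once. Step $t$ takes $O(b\low(t)^{\tau-1})$ time. To apply $T^{-1}$, run the procedure backwards.
\end{proof}

\section{The Representation of the Pivots}

\subsection{The Packed Form and Its Operations}

Let $V$ be an $m\times k$ block with $k\le m$. We carry out Gaussian elimination on $V$, always taking the first nonzero candidate as the pivot. However, the $j$th step is applied only to the columns to the right of column~$j$. Column $j$ stays as the step found it and thereby describes the step.

More precisely, consider column $j$ after the first $j-1$ steps. If it is zero in rows $j,\ldots,m$, call it \emph{void} and let $p_j=j$ and $d_j=1$. Otherwise let $p_j$ be the first of these rows with a nonzero entry, and let $d_j$ be that entry. Let $\ell_j\in F^m$ be the column with its first $j$ entries replaced by zeros. Define a row operation $N_j$ as follows. If $p_j=j$, it divides row $j$ by~$d_j$. Otherwise it makes the replacement
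\[
(\text{row }j,\ \text{row }p_j)\ :=\ (\text{row }p_j/d_j,\ \text{row }j+\text{row }p_j).
\]
The $j$th step is the multiplication by the nonsingular matrix
\[
G_j=(I-\ell_je_j\tr)N_j .
\]
For a void column, $G_j=I$. Otherwise $G_j$ is the usual elimination step: it interchanges rows $j$ and $p_j$, scales the pivot to~1 and clears the entries below it. (If $p_j\ne j$, the first factor subtracts the old row $p_j$ from the sum formed by $N_j$.) The purpose of this particular factorization of $G_j$ is that $\ell_j$ is exactly what is stored below the diagonal.

We call the contents of the block after $k$ steps the \emph{packed form} of~$V$. The matrix $U=G_k\cdots G_1V$ is upper triangular, and its entries above the diagonal are those of the packed form. Its $j$th diagonal entry is 0 if column $j$ is void and 1 otherwise. A scan of column $j$ reveals $p_j$ and $d_j$ in $O(m)$ time. For an interval $I$ of column indices, let $G_I$ be the product of the $G_j$ with $j\in I$, later steps standing to the left.

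\begin{lemma}
\label{lem:apply}
Suppose that the $b$ columns in $I$ are in packed form, and let $B$ be a separate block with $m$ rows and at most $b$ columns. Then $B:=G_IB$ and $B:=G_I^{-1}B$ can be executed in $O(mb^{\tau-1})$ time.
\end{lemma}

\begin{proof}
For $i>j$, the operation $N_i$ involves only rows after row $j$, so
$N_i(I-\ell e_j\tr)=(I-(N_i\ell)e_j\tr)N_i$ for every vector~$\ell$. Moving all the $N_j$ to the right therefore gives $G_I=L^{-1}N$. Here $N$ is the product of the $N_j$ with $j\in I$, the matrix $L=I+\sum_{j\in I}\tilde\ell_je_j\tr$ is unit lower triangular, and $\tilde\ell_j$ is obtained by applying to $\ell_j$ the operations $N_i$ with $j<i\in I$ in order. Proceed in three phases.
\begin{enumerate}
\item For each $j\in I$ in increasing order, read $p_j$ and $d_j$ from column $j$, which has not yet been touched. Apply $N_j$ to $B$ and to the columns in $I$ to the left of column~$j$. Afterwards the vectors $\tilde\ell_j$ are stored below the diagonal.
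\item Apply $L^{-1}$ to $B$. This consists of a triangular solve in the rows in $I$ (Lemma~\ref{lem:tri}), followed by the subtraction of one product from the rows after $I$ (Lemma~\ref{lem:acc}).
\item For each $j\in I$ in decreasing order, read $p_j$ and $d_j$ from column $j$ and undo $N_j$ on the columns in $I$ to its left. Column $j$ is back in its original state when it is read, because all $N_i$ with $i>j$ have been undone.
\end{enumerate}
The first and third phases take $O(mb)$ time, and the second takes $O(mb^{\tau-1})$ time. To apply $G_I^{-1}$, run the three phases backwards.
\end{proof}

To \emph{pack} $V$, apply $G_{I_t}$ to the columns in $J_t$ for $t=1,\ldots,k-1$. By the partition property, column $j$ receives $G_1,\ldots,G_{j-1}$ in this order and is finished before it is first needed. The time is $O(mk^{\tau-1})$. Running the loop backwards \emph{unpacks} $V$ within the same time.

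\begin{lemma}
\label{lem:facts}
\textup{(a)} The first void column of the packed form, if any, is the first column of $V$ that depends linearly on its predecessors.

\textup{(b)} If $\rank V=k$, the rows of $V$ that the successive interchanges $(1\;p_1),\ldots,(k\;p_k)$ move to the first $k$ positions are independent. Moreover, $c=\max_jp_j$ is the least index with $\rank V[1..c]=k$.
\end{lemma}

\begin{proof}
Part (a) can be read off $U$, and the first claim in (b) is the usual property of pivot rows. All pivot rows are among the first $c$ rows, so $\rank V[1..c]=k$. Let $j$ be minimal with $p_j=c$. The first $j-1$ steps transform the first $c-1$ rows invertibly among themselves, and afterwards the first $j$ columns vanish in rows $j,\ldots,c-1$. Hence the first $j$ columns of $V[1..c-1]$ are dependent.
\end{proof}

\subsection{Products and Linear Systems}

Let $A$ be a square block of order $n$, possibly singular. Pack it and write $G=G_n\cdots G_1$, so that $A=G^{-1}U$. To multiply another block by $A$, apply first $U$ and then $G^{-1}$ with Lemmas \ref{lem:tri} and~\ref{lem:apply}. If no column is void, applying first $G$ and then $U^{-1}$ multiplies it by~$A^{-1}$. The determinant of $A$ is 0 if some column is void. Otherwise it is $\prod_jd_j$, with a change of sign for every $j$ with $p_j\ne j$. Finally unpack~$A$. Multiplication from the right is the same computation on transposed blocks. This removes the first obstacle of Section~\ref{sec:problem}.

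\begin{theorem}
\label{thm:product}
Let $A$ be an $n\times n$ matrix over a field, and let $B$ be a separately stored matrix with $n$ rows and at most $n$ columns. In $O(n^\tau)$ time and with constant workspace, we can compute $\det A$, overwrite $B$ by $AB$ or, if $A$ is nonsingular, overwrite $B$ by $A^{-1}B$. The corresponding statement holds for multiplication from the right. The matrix $A$ is restored.
\end{theorem}

\section{The Inversion Algorithm}

The zeros that record the pivots disappear when a dense inverse is formed, so the packed form does not help against the second obstacle. We need storage that stays untouched while the rest of the matrix is being inverted.

\subsection{Peeling Off a Row and a Column}

The next lemma reduces the order of an inversion problem by one. In doing so, it turns a linear dependence within the first $h$ rows into $h-k+1$ unused cells.

\begin{lemma}
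\label{lem:peel}
Let $A$ be a nonsingular block of order $m$, let $0\le h<m$, and let $k\le h+1$ be minimal such that the first $k$ columns of $A[1..h]$ are dependent. In $O(m^\tau)$ time we can compute $k$ and transform $A$ so that
\begin{enumerate}
\item[\textup{(a)}] the leading block of order $m-1$ is a nonsingular matrix $S$ whose first $h$ rows are those of the original $A$ with column $k$ deleted;
\item[\textup{(b)}] the last column is zero in rows $k,\ldots,h$.
\end{enumerate}
If $S$ is later overwritten by $S^{-1}$, the block can be turned into $A^{-1}$ in $O(m^\tau)$ further time. Only three indices must be remembered in between.
\end{lemma}

\begin{proof}
Find $k$ by packing and unpacking $A[1..h,1..h]$; if no column is void, $k=h+1$. There is a unique $\xi\in F^{k-1}$ such that $x=(\xi,1,0,\ldots,0)$ satisfies $A[1..h]\,x=0$. Thus $Ax$ consists of $h$ zeros followed by a nonzero vector~$y$. We overwrite column $k$ by $\xi$, followed by $h-k+1$ zeros, followed by~$y$, as follows. Pack $A[1..h,1..k-1]$ and apply its elimination steps to $A[1..h,k]$, which makes rows $k,\ldots,h$ of that column zero. A triangular solve and a change of sign turn its first $k-1$ entries into~$\xi$. Unpack, and add $A[h+1..m,1..k-1]\,\xi$ to the lower part of column~$k$.

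Let $i>h$ be a row that holds a nonzero entry $\eta$ of~$y$. Interchange rows $i$ and $m$, and shift columns $k,\ldots,m$ cyclically so that column $k$ comes last. We remember $h$, $k$ and~$i$. Let $\hat A$ be the original matrix permuted in the same way. Its first $m-1$ columns are stored explicitly; denote their first $m-1$ rows by $A'$ and their last row by~$u\tr$. We have
\begin{equation}
\label{eq:peel}
\hat A\binom{x'}{1}=\binom{y'}{\eta},
\end{equation}
where $x'$ is $\xi$ padded with zeros and $y'$ vanishes in its first $h$ entries. The last stored column holds $x'[1..h]$, then $y'[h+1..m-1]$, and then~$\eta$. With
\[
X=\begin{pmatrix}I&x'\\0&1\end{pmatrix}
\qquad\text{we get}\qquad
\hat AX=\begin{pmatrix}A'&y'\\u\tr&\eta\end{pmatrix}.
\]
Overwrite $A'$ by the Schur complement $S=A'-y'u\tr/\eta$, which is nonsingular. This leaves the first $h$ rows unchanged, so (a) and (b) hold.

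Now suppose that $S^{-1}$ has taken the place of~$S$. The first $m-1$ columns of $\hat A^{-1}=X(\hat AX)^{-1}$ form the matrix
\[
W=X\binom{S^{-1}}{-u\tr S^{-1}/\eta}.
\]
We obtain $W$ by overwriting $u\tr$ with $-u\tr S^{-1}/\eta$ (Theorem~\ref{thm:product}) and then adding multiples of this row, as given by $\xi$, to the first $k-1$ rows. By~\eqref{eq:peel}, the last column of $\hat A^{-1}$ is
\[
\frac1\eta\left(\binom{x'}{1}-Wy'\right).
\]
Move $\eta$ to the workspace. Compute entries $1,\ldots,h$ and entry $m$ of this column one at a time, while $y'$ is still intact; each overwrites only a value that no other entry needs. Because $x'$ vanishes in $J=\{h+1,\ldots,m-1\}$, the remaining entries form the vector $-W[J,J]\,y'[J]/\eta$. Theorem~\ref{thm:product} writes it over $y'[J]$, whether or not $W[J,J]$ is singular. Finally pass from $\hat A^{-1}$ to $A^{-1}$ by shifting the last row cyclically to position $k$ and interchanging columns $i$ and~$m$.
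\end{proof}

We call the cells in (b) \emph{free}. Between the two phases of the lemma, each of them can hold a bit, provided that it is reset to zero afterwards.

\subsection{Obtaining a Nonsingular Leading Block}

If $n$ is odd, one application of Lemma~\ref{lem:peel} with $h=0$ makes the order even. So assume that $A$ has order $2r$, let $s=r-1$, and let $V$ consist of the first $r$ columns of~$A$. Use Lemma~\ref{lem:facts}(b) to find the least $c$ with $\rank V[1..c]=r$. We peel twice.

First apply Lemma~\ref{lem:peel} to $A$ with $h=c-1$. Since $V[1..c-1]$ has rank $s$, the deleted column has an index $k\le r$, and we obtain at least $c-r$ free cells. Let $A_1$ be the resulting matrix of order $2r-1$, and let $V_1$ consist of its first $s$ columns. The deleted column of $V[1..c-1]$ depends on its predecessors, so $\rank V_1[1..c-1]=s$.

Next apply the lemma to $A_1\tr$ with $h=s$. The index $k$ is now $a+1$, where $a\le s$ is maximal such that the first $a$ rows of $V_1$ are independent. We obtain $s-a$ more free cells and, after transposing back, a matrix $A_2$ of order~$2s$. Its first $s$ columns form a matrix $V_2$ that equals $V_1$ with row $a+1$ deleted. That row depends on its predecessors. Hence, with $c'=\min\{c-1,2s\}$, the first $a$ rows of $V_2$ are independent and $\rank V_2[1..c']=s$.

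Consequently the first $a$ rows of $V_2$ can be completed to a basis by $s-a$ rows from the \emph{window} $\{a+1,\ldots,c'\}$. The size of the window is
\[
c'-a\ \le\ (c-r)+(s-a),
\]
and so \emph{there is a free cell for every row in the window}. We use these cells to mark such a completion.

To find one, pack the $s\times a$ block $V_2[1..a]\tr$ and apply its elimination steps to $V_2[a+1..c']\tr$, treating $a$ columns at a time (if $a=0$, there is nothing to do). This takes $O(s^\tau)$ time. It amounts to invertible column operations that bring $V_2[1..c']$ into the form
$\left(\begin{smallmatrix}T&0\\ *&Y\end{smallmatrix}\right)$
with $T$ nonsingular of order~$a$. The block $Y$ is stored explicitly and has full column rank $s-a$, and every row basis of $Y$ is a completion. Pack $Y$, mark the first $s-a$ positions of the window, and apply the interchanges of $Y$ to the marks in reverse order. By Lemma~\ref{lem:facts}(b), the marks now designate a row basis of~$Y$. Undo all changes to $A_2$, keeping the marks.

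The window has as many unmarked positions up to $s$ as it has marked positions after~$s$. Let $\Pi$ be the permutation that interchanges the $t$th position of the first kind with the $t$th position of the second kind, for all~$t$. Given the marks, two moving pointers apply $\Pi$ to the rows or to the columns of a matrix in $O(n^2)$ time. By construction, the leading block of order $s$ in $\Pi A_2$ is nonsingular.

\subsection{Completing the Inversion}

Apply $\Pi$ to the rows of $A_2$ and run the program of Section~\ref{sec:problem} on the four blocks of order~$s$. Up to a sign, each of its twelve assignments is an instance of Lemma~\ref{lem:acc} or Theorem~\ref{thm:product}. None of them touches the free cells, which lie outside~$A_2$. Applying $\Pi$ to the columns then gives $(\Pi A_2)^{-1}\Pi=A_2^{-1}$. Reset the free cells to zero, and finish the two or three applications of Lemma~\ref{lem:peel} in reverse order.

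The whole algorithm consists of a constant number of stages, each of which takes $O(n^\tau)$ time, and only a constant number of indices is carried from one stage to the next. A singular input can be recognized beforehand through its determinant.

\begin{theorem}
\label{thm:inverse}
Over every field, a nonsingular $n\times n$ matrix can be overwritten by its inverse in $O(n^\tau)$ time with a workspace of $O(1)$ field elements and $O(\log n)$ bits. In particular, $O(n^{\omega+\epsilon})$ time suffices for every fixed $\epsilon>0$.
\end{theorem}

\section{Multiplication by a Read-Only Matrix}

From now on $F$ is a finite field with $q=n^{O(1)}$ elements. We assume that its elements are coded with $O(\log q)$ bits and can be enumerated and operated on in $O(\log n)$ space. The same then holds for extension fields of size $n^{O(1)}$, for which an irreducible polynomial can be found by exhaustive search. Constant workspace now simply means $O(\log n)$ bits, so Theorem~\ref{thm:inverse} places inversion in $\mathsf{inplaceFL}$.

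It remains to overwrite $x\in F^n$ by $Ax$ when $A$ is read-only and therefore cannot be packed. We recompute every entry of a triangular factorization of $A$ when it is needed, using the cells of $x$ as catalytic memory. This comes down to computing ranks. The standard small-space method for ranks, due to Mulmuley~\cite{Mul87}, works over $F(t)$ or over an extension field of size at least polynomial in~$n$. When $q$ is constant, a single vector over such a field is $\Omega(\log n)$ times as large as~$x$, so we need another approach.

\subsection{Borrowing Procedures and a Test for Singularity}

A \emph{borrowing procedure} runs in polynomial time with $O(\log n)$ bits of its own. It may change the $n$ cells of $x$, but it must restore them, whatever they hold when it is called. Such procedures can be nested to any constant depth. In particular, a procedure need not restore the cells before it calls another one. A matrix is \emph{available} if a borrowing procedure returns any requested entry.

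The following lemma combines known techniques; see~\cite{ChaDS26} for related recent work on powers and determinants with little catalytic memory.

\begin{lemma}
\label{lem:sing}
Let $3N$ cells be designated, and let $M$ be an available $N\times N$ matrix that does not depend on their contents. Then a borrowing procedure whose own changes are confined to these cells can decide whether $M$ is singular.
\end{lemma}

\begin{proof}
View the cells as three vectors $a,b,c\in F^N$. For $1\le\ell\le N$ we can execute $b:=b\pm M^\ell a$ and restore $a$ and~$c$, as in~\cite{BenC92}. This is clear for $\ell=1$. Otherwise let $\ell_1=\lfloor\ell/2\rfloor$ and $\ell_2=\lceil\ell/2\rceil$, and recursively execute
\[
b:=b\mp M^{\ell_1}c;\quad c:=c+M^{\ell_2}a;\quad b:=b\pm M^{\ell_1}c;\quad c:=c-M^{\ell_2}a .
\]
The recursion has depth $O(\log N)$ and needs $O(1)$ bits per level. By observing the change in $b_k$ and then undoing the update, we learn $(M^\ell a)_k$. Doing this before and after temporarily adding 1 to $a_k$ yields $M^\ell[k,k]$. The same method applies to $M_k$, the leading block of $M$ of order~$k$.

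By Cramer's rule, the last diagonal entry of $(I-zM_k)^{-1}$ is $\det(I-zM_{k-1})/\det(I-zM_k)$. As observed by Chistov~\cite{Chi85}, the product of these entries telescopes, so
\[
f(z)=\prod_{k=1}^N\ \sum_{\ell=0}^N M_k^\ell[k,k]\,z^\ell\ \equiv\ \frac1{\det(I-zM)}\pmod{z^{N+1}} .
\]
Since $f(0)=1$, the polynomial $\varphi=\sum_{i=0}^N(1-f)^i$ is congruent to $\det(I-zM)$ modulo $z^{N+1}$. Thus its coefficient of $z^N$ is $\pm\det M$. The degree of $\varphi$ is at most~$N^3$. In an extension field $K$ with $N^3+1<|K|=n^{O(1)}$, this coefficient therefore equals $-\sum_{\zeta\in K\setminus\{0\}}\varphi(\zeta)\zeta^{-N}$. The sum can be evaluated with a constant number of counters and elements of~$K$.
\end{proof}

\subsection{A Chain of Exceptional Seeds}
\label{sec:chain}

We will interpret borrowed cells as a sequence $\sigma_1,\sigma_2,\ldots$ of at most $n$ \emph{seeds} from an ordered set $\Omega$ of size $n^{O(1)}$. Suppose that, once $\sigma_1,\ldots,\sigma_{j-1}$ are good, a borrowing procedure classifies each element of $\Omega$ as \emph{good} or \emph{bad} for position~$j$. Suppose also that this classification depends on no other cells and that at most a fraction $4/n^2$ of the elements is bad. Then we can make the seeds good one after another, and restore them all later.

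Keep a variable $\last$, initially 0. If $\sigma_j$ is good, leave it alone. Otherwise enumerate $\Omega$ to find the number $t$ of bad elements that precede~$\sigma_j$. Overwrite $\sigma_j$ by the good element that is preceded by exactly $tn+\last$ good elements, and set $\last:=j$. This element exists because $\last<n$ and good elements are at least $n$ times as numerous as bad ones. Thus each replacement is a usable seed, and at the same time it encodes both the original seed and a pointer to the previous replacement.

To restore the cells, repeat the following while $\last>0$. Let $j=\last$, count the good elements that precede $\sigma_j$, and divide the count by~$n$. The quotient identifies the original seed, which we write back, and the remainder is the new value of $\last$. The classification for position $j$ is the same as before, because $\sigma_1,\ldots,\sigma_{j-1}$ have not yet been restored.

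\subsection{Computing Ranks}

\begin{lemma}
\label{lem:smallrank}
The rank of an available matrix $M$ of order $N\le n/17$ that does not depend on the contents of the cells can be computed by a borrowing procedure.
\end{lemma}

\begin{proof}
Let $g$ be the least integer with $q^g\ge n^2$, let $K$ be the extension of $F$ of degree $7g$, and let $\Omega=K^2$. A seed occupies $14g$ cells, which is $O(\log n)$ bits. Fix a nonzero $F$-linear map $\lambda:K\to F$. Following~\cite{AloGHP92}, for $b\le3g$ we let a seed $(\alpha,\beta)$ define the $b\times N$ matrix $Z$ whose entries, row by row, are $\lambda(\beta\alpha^i)$ for $i=0,\ldots,bN-1$. Put $\delta=q^{-6g}$ and note that $bN/|K|\le\delta$.

For a random seed, any $t$ independent linear forms in the entries of $Z$ vanish simultaneously with probability at most $q^{-t}+\delta$. To see this, write each form as $\lambda(\beta f(\alpha))$ with a polynomial $f$ over $F$ of degree less than~$bN$. For fixed $\alpha$, the probability is $q^{-t}$ times the number of polynomials in the span that vanish at~$\alpha$. Each nonzero polynomial in the span vanishes for at most a fraction $\delta$ of all~$\alpha$, and averaging gives the claim.

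\medskip\noindent\emph{Sound pairs.}
Let $\rho=\rank M$. For a $u\times N$ matrix $X$ and an $N\times v$ matrix $Y$ with $u\le v$, call $d=v-u$ the \emph{gap} of the pair $(X,Y)$. Call the pair \emph{sound} for $M$ if $\rank XMY=u$ and $\rank MY=v$. Let $X'$ be $X$ with the $b$ rows of $Z$ appended. If $(X,Y)$ is sound, then
\begin{equation}
\label{eq:first}
\Pr[\rank X'MY<v]\le(q^d-1)(q^{-b}+\delta).
\end{equation}
Indeed, the event requires $ZMYw=0$ for a nonzero $w$ in the $d$-dimensional kernel of $XMY$. Since $MYw\ne0$, this imposes $b$ independent conditions on~$Z$. Next, whenever $\rank XM=u$,
\begin{equation}
\label{eq:second}
\Pr[\rank X'M<u+b]\le(q^b-1)(q^{u-\rho}+\delta).
\end{equation}
Here the event requires that $w\tr ZM$ lie in the row space of $XM$ for some nonzero $w\in F^b$. This confines $w\tr Z$ to a subspace of codimension $\rho-u$.

We have $(q^e-1)(q^{-e}+\delta)<1$ for $0\le e\le3g$, which gives two tests.
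\begin{itemize}
\item[(A)] A pair with gap $d\le3g$ is sound if and only if $X'MY$ is nonsingular for some seed, where $b=d$. The condition is clearly sufficient, and it is necessary by~\eqref{eq:first}.
\item[(B)] If $(X,Y)$ is sound with gap at most $g$ and $b\le2g$, then $\rho\ge v+b$ if and only if $(X,(Y\ Z\tr))$ is sound for some seed. Again sufficiency is clear. Necessity follows from~\eqref{eq:second}, applied to $M\tr$ and~$Y\tr$.
\end{itemize}
Both tests can be carried out by enumerating seeds in the workspace and calling Lemma~\ref{lem:sing}. A pair with $v>N$ is never sound, so only matrices of order at most $N$ need to be tested.

\medskip\noindent\emph{The algorithm.}
We maintain a sound pair for $M$ or for $M\tr$, the two alternating, and describe a round for the case of~$M$. Initially $u=v=0$. After $j\ge1$ rounds, $v=jg$ and the gap is~$g$.

A round first uses (B) to test whether $\rho\ge v+2g$. If not, then $v\le\rho<v+2g$, and (B) determines $\rho$ exactly. Otherwise let $b=d+g$, and call a seed good if $(Y\tr,X'^{\mathsf T})$ is sound for~$M\tr$. This means that $\rank X'MY=v$ and $\rank X'M=u+b=v+g$, and it can be tested with~(A). Since $\rho-u\ge b+g$, the bounds \eqref{eq:first} and~\eqref{eq:second} show that the fraction of bad seeds is at most
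\[
(q^{-g}+q^g\delta)+(q^{-g}+q^{2g}\delta)\le4/n^2 .
\]
We make the next borrowed seed good as in Section~\ref{sec:chain} and continue with the new pair.

The matrices $X$ and $Y$ are never stored. Their rows and columns come alternately from the seeds made good so far, so their entries, and those of all products above, can be computed on demand. In particular, the classification for a position depends only on the earlier seeds. At most $N/g$ seeds are used, and they occupy at most $14N$ cells. Another $3N$ cells are designated for Lemma~\ref{lem:sing}. Once $\rho$ is known, we restore the seeds.
\end{proof}

To reach matrices of order $n$, we use Schur complements. If $M[\cR,\cC]$ is nonsingular, define
\[
M/(\cR,\cC)=M-M[\,\cdot\,,\cC]\;M[\cR,\cC]^{-1}M[\cR,\,\cdot\,].
\]
This matrix has the same size as $M$ and has rank $\rank M-|\cR|$. Its entry in position $(i,j)$ is the unique $\gamma\in F$ for which
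\[
\begin{pmatrix}M[\cR,\cC]&M[\cR,j]\\M[i,\cC]&M[i,j]-\gamma\end{pmatrix}
\]
is singular, and we can try all values of~$\gamma$. Hence $M/(\cR,\cC)$ is available if $M$ is available and borrowing procedures can decide membership in $\cR$ and $\cC$ and compute ranks of order $|\cR|+1$.

\begin{lemma}
\label{lem:rank}
Lemma~\ref{lem:smallrank} holds for all orders up to $n+1$.
\end{lemma}

\begin{proof}
Cut $M$ into a constant number of tiles with sides less than $\lfloor n/17\rfloor$, and process them in row-major order. For the current tile, let $\cR$ consist of those of its rows that are independent of their predecessors within the tile, and define $\cC$ likewise for its columns. Lemma~\ref{lem:smallrank}, applied to parts of the tile padded with zeros, decides membership in both sets. A row basis and a column basis intersect in a nonsingular matrix, so we can continue with the available matrix $M/(\cR,\cC)$ in place of~$M$.

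In the new matrix the current tile is zero. Earlier tiles remain zero. For a tile in the same stripe of rows, this is because the rows $\cR$ vanish in its columns. For a tile in an earlier stripe, it is because that entire stripe vanishes. The final matrix is therefore zero, and the original rank is the sum of the numbers~$|\cR|$. Each tile adds only a constant to the depth of nesting.
\end{proof}

\subsection{The Multiplication Algorithm}

We use a factorization $A=LPU$ whose middle factor is the rank profile matrix of $A$ (see~\cite{DumPS17}). To define it, let $A_0=A$ and proceed as follows for $i=1,\ldots,n$. If row $i$ of $A_{i-1}$ is zero, let $A_i=A_{i-1}$ and leave $\pi(i)$ undefined. Otherwise let $u_i\tr$ be this row and $\pi(i)$ the position of its first nonzero entry. Let $l_i$ be column $\pi(i)$ of $A_{i-1}$ divided by that entry, and put $A_i=A_{i-1}-l_iu_i\tr$.

With $\cR_i=\{i'\le i:\pi(i')\text{ is defined}\}$, the matrix $A_i$ vanishes in its first $i$ rows and in the columns $\pi(\cR_i)$. Hence $\pi$ is injective and $A=\sum_il_iu_i\tr$. Since successive Schur complements compose, $A_i=A/(\cR_i,\pi(\cR_i))$. For every $i\in\cR_n$, let $l_i$ be column $i$ of $L$, let $u_i\tr$ be row $\pi(i)$ of $U$, and let $P[i,\pi(i)]=1$. Complete $L$ and $U$ as in the identity matrix and $P$ with zeros. Then $A=LPU$, the matrix $L$ is lower triangular, $U$ is upper triangular, and both are nonsingular.

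It follows that the leading $i\times j$ blocks of $A$ and $P$ have the same rank $\rho(i,j)$, so that
\[
P[i,j]=\rho(i,j)-\rho(i-1,j)-\rho(i,j-1)+\rho(i-1,j-1).
\]
By Lemma~\ref{lem:rank}, $P$ is available. Therefore so are the $A_i$, and with them $L$ and~$U$.

We now apply the three factors to $x$ in turn. First replace $x_i$ by $\sum_{j\ge i}U[i,j]x_j$ for $i=1,\ldots,n$. The partial sum is kept in the workspace, and every coefficient is obtained from a borrowing procedure. To apply $P$, extend $\pi$ to a permutation by matching the $t$th unused row with the $t$th unused column. Rearrange $x$ by rotating each cycle of this permutation once, starting from its smallest index, and set $x_i$ to zero wherever $\pi(i)$ was undefined. Finally replace $x_i$ by $\sum_{j\le i}L[i,j]x_j$ for $i=n,\ldots,1$. If $A$ is nonsingular, these steps can be run backwards. A matrix $B$ can be handled one column at a time.

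\begin{theorem}
\label{thm:readonly}
Let $A$ be a read-only $n\times n$ matrix over a finite field with $n^{O(1)}$ elements. In polynomial time and with $O(\log n)$ bits of workspace, a vector $x$ can be overwritten by $Ax$ and, if $A$ is nonsingular, by $A^{-1}x$. The same holds for an $n\times n$ matrix in place of~$x$.
\end{theorem}

\end{document}
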